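\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\triv}{\{1\}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof of Reid's theorem on rigid stabilizers\\ in boundary-$2$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
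\maketitle

\begin{abstract}
Let $G$ be a closed group of automorphisms of a thick locally finite tree that is $2$-transitive on the ends. Reid proved that the rigid stabilizer of a half-tree induces at its root at least the soluble residual of the local point stabilizer, apart from an exception with local actions $\PGaL_3(4)$ and $\PGaL_3(5)$. We give a short proof. A commutator argument shows that any failure of the inclusion is witnessed by a path, and branching in the tree forces a shortest such path to have length at most $2$. The proof uses the classification of finite $2$-transitive groups, but neither the classification of $2$-by-block-transitive actions nor machine computation. It also determines the local actions of end stabilizers in the exceptional case, eliminating three of the four possibilities in the original statement.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

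Let $T$ be a locally finite tree that is \emph{thick}, that is, has no vertex of degree less than $3$. We give each vertex a \emph{type} $0$ or $1$, so that adjacent vertices have different types; types are always read modulo $2$. If a group $H$ acts on a set, $H(x_1,\dots,x_n)$ denotes the subgroup fixing each of $x_1,\dots,x_n$.

Suppose that $G \le \Aut(T)$ is closed and is $2$-transitive on the set $\partial T$ of ends. The stabilizer of a vertex $x$ of type $t$ induces a $2$-transitive group $F_t$ on the set $\Omega_t$ of neighbours of $x$. This is the \emph{local action} of type $t$, and we summarize the situation by writing $G \in \mc{H}_{F_0,F_1}$. Deleting the edge between $x$ and a neighbour $\omega$ splits $T$ into two \emph{half-trees}, with roots $x$ and $\omega$. The \emph{rigid stabilizer} of one of them is the pointwise stabilizer in $G$ of the other. We are concerned with two subgroups of $F_t(\omega)$.
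\begin{itemize}
\item $\Theta_t$ is the group induced on $\Omega_t$ by the rigid stabilizer of the half-tree with root $x$.
\item $\Lambda_t$ is the group induced on $\Omega_t$ by $G(x,\xi)$, where $\xi$ is an end of the half-tree with root $\omega$.
\end{itemize}

A lower bound on $\Theta_t$ measures how independently $G$ can act on the two sides of an edge. By work of Burger--Mozes \cite[Proposition~3.3.1]{BM} and Radu \cite[Theorem~F]{Radu}, we have $\Theta_t = F_t(\omega)$ when both point stabilizers are nonabelian simple. Radu went on to classify the groups $G$ whose local actions are alternating or symmetric of degree at least $6$. Arbitrary local actions were treated by Reid \cite{Reid}, and the purpose of this article is to simplify the proof of his main theorem.

\subsection{Main results}

Write $O_t = O^\infty(F_t(\omega))$ for the \emph{soluble residual} of $F_t(\omega)$, which is the last term of its derived series and so is perfect. Write $R_t = O_\infty(F_t(\omega))$ for the \emph{soluble radical}, the largest soluble normal subgroup.

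\begin{thm}\label{thm:main}
Every $G \in \mc{H}_{F_0,F_1}$ satisfies precisely one of the following.
\begin{enumerate}[(i)]
\item $\Theta_0 \ge O_0$ and $\Theta_1 \ge O_1$.
\item For $t = 0,1$, the group $F_t$ is $\PGaL_3(q_t)$ on the points of the projective plane over $\Fb_{q_t}$, where $\{q_0,q_1\} = \{4,5\}$. Moreover $\Theta_t \le R_t$, and $\Lambda_t$ is the soluble group $W_t \rtimes A(q_t)$, where $W_t$ is the socle of $F_t(\omega)$ and
\[
A(4) = \GaL_1(16), \qquad A(5) = \SL_2(3) \rtimes C_4.
\]
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.2]{Reid} with a sharper case (ii): the original also allows $A(5)$ to be $\SL_2(3) \rtimes C_2$, $\SL_2(3)$ or $C_3 \rtimes C_8$. Case (ii) is realized by \cite[Example~5.8]{Reid}. We also recover the following consequence (see \cite[Corollaries~1.3 and~1.4]{Reid}). Reid's further theorems on $\Lambda_t$ in case (i) are not treated here.

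\begin{cor}\label{cor:main}
Let $G \in \mc{H}_{F_0,F_1}$. If $F_0(\omega)$ and $F_1(\omega)$ are soluble, or if Theorem~\ref{thm:main}(ii) holds, then $G$ has a prosoluble open subgroup. Otherwise it has none, and every half-tree has nontrivial rigid stabilizer.
\end{cor}

The proof in \cite{Reid}, which is the only earlier one known to us, has two main components. One is a system of inductions on pointwise stabilizers of balls, following Radu, which rests on the structure of subdirect products. The other is Reid's classification \cite{ReidBlock} of finite block-faithful $2$-by-block-transitive actions. We replace both with the following three steps.
\begin{enumerate}[(1)]
\item Adding one vertex at a time to a subtree shows that if $\Theta_t \ngeq O_t$, then $O_t$ is already lost on fixing the neighbours of a single vertex $y$ (Proposition~\ref{prop:subtree}).
\item Comparing $x$ with a second vertex at the same distance from $y$ shows that we can take $d(x,y) \le 2$. Coarse information about $2$-transitive groups then forces $d(x,y)=1$ and both local actions to be projective (Proposition~\ref{prop:edge}).
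\item The square of $|F_t(\omega):\Lambda_t|$ divides the order of a two-point stabilizer of $F_t$. This condition singles out the exceptional groups (Proposition~\ref{prop:exception}).
\end{enumerate}

Several elementary ingredients are taken from \cite{Reid}. They are credited where they occur, and all are proved here. The results we quote are a basic transitivity lemma of Burger--Mozes, the list of finite $2$-transitive groups, Zsigmondy's theorem, and the isomorphisms among the groups $\PSL_n(q)$.

\paragraph{Structure of article}
Section~\ref{sec:trees} contains the consequences of boundary-$2$-transitivity that we need, and Section~\ref{sec:finite} contains the facts about finite groups. The three steps above are carried out in Sections~\ref{sec:subtree}--\ref{sec:exception}, and the main results are deduced in Section~\ref{sec:proof}.

\section{General facts about boundary-$2$-transitive actions}\label{sec:trees}

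\subsection{Notation}

Fix $G \in \mc{H}_{F_0,F_1}$. The following standard lemma is used throughout.

\begin{lem}[{\cite[Lemma~3.1.1]{BM}; see \cite[Lemma~2.2]{Radu}}]\label{lem:paths}
For each $k \ge 0$ and each type $t$, the group $G$ is transitive on the pairs of vertices $(x,y)$ with $x$ of type $t$ and $d(x,y)=k$.
\end{lem}

Let $S(x,k)$ be the sphere of radius $k$ about $x$. Let $S_x(y,k)$ consist of those $z \in S(y,k)$ for which $y$ lies on the path from $x$ to $z$. For a vertex or set of vertices $Y$, let $G_1(Y)$ be the subgroup fixing every vertex within distance $1$ of $Y$. For $H \le G(x)$, let $H^x$ be the group induced by $H$ on $S(x,1)$.

\begin{defn}
For each type $t$, choose a ray $(x_0,x_1,\dots)$ with $x_0$ of type $t$, and take $\Omega_t = S(x_0,1)$ and $\omega = x_1$. As in \cite{Reid}, for $k \ge 1$ put
\[
\Lambda^k_t = G(x_0,x_k)^{x_0}, \qquad \Delta^k_t = \big(G(x_0) \cap G_1(x_k)\big)^{x_0}.
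\]
Orbits and transitivity of subgroups of $F_t(\omega)$ always refer to $\Omega_t \setminus \{\omega\}$. Let $\delta^k_t$ be the number of orbits of $\Delta^k_t$.
\end{defn}

By Lemma~\ref{lem:paths}, any pair $(x,y)$ with $x$ of type $t$ and $d(x,y) = k$ may be used in place of $(x_0,x_k)$, and $\Lambda^k_t$ is transitive. From the definitions,
\begin{equation}\label{eq:chain}
\Theta_t \le \Delta^k_t \le \Lambda^{k+1}_t \le \Lambda^k_t \le \Lambda^1_t = F_t(\omega) \quad \text{and} \quad \Delta^k_t \unlhd \Lambda^k_t.
\end{equation}
Since $G(x)$ is compact, the map $H \mapsto H^x$ commutes with intersections of descending chains of closed subgroups. In particular $\Lambda_t = \bigcap_k \Lambda^k_t$.

\subsection{Stabilizers of paths and of vertices}

Parts (i) and (ii) of the next lemma are in \cite[Lemmas~4.3 and~4.9]{Reid}. Part (iii) is a numerical consequence of Reid's observation that $F_t$ is $2$-by-block-transitive on $F_t/\Lambda^k_t$. We write $F_t(\omega,\omega')$ for the stabilizer of two distinct points.

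\begin{lem}\label{lem:count}
For every $k \ge 1$ and every type $t$:
\begin{enumerate}[(i)]
\item $\Lambda^k_t/\Delta^k_t \cong \Lambda^k_{t+k}/\Delta^k_{t+k}$;
\item $|\Lambda^k_t:\Lambda^{k+1}_t| = \delta^k_{t+k}$;
\item $|F_t(\omega):\Lambda^k_t|^2$ divides $|F_t(\omega,\omega')|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ have type $t$ and let $d(x,y)=k$. Put $A = G(x,y)$, and let $K_x$ and $K_y$ be the kernels of the actions of $A$ on $S(x,1)$ and $S(y,1)$.

(i) Both quotients are isomorphic to $A/K_xK_y$.

(ii) The group $A$ is transitive on $S_x(y,1)$. For $z \in S_x(y,1)$, both sides equal $|A:K_xA(z)|$.

(iii) For a neighbour $u$ of $x$, let $B_u$ be the set of $G_1(x)$-orbits on $S_x(u,k-1)$. The group $G(x,u)$ is transitive on $S_x(u,k-1)$. Taking $y$ in this set, we get
\[
|B_u| = |G(x,u):G_1(x)G(x,y)| = |F_t(\omega):\Lambda^k_t|.
\]
Let $u'$ be another neighbour of $x$. By Lemma~\ref{lem:paths} for distance $2k$, the group $G(u,u')$ is transitive on $S_x(u,k-1) \times S_x(u',k-1)$. Hence $G(u,u')/G_1(x) \cong F_t(\omega,\omega')$ is transitive on $B_u \times B_{u'}$.
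\end{proof}

\begin{lem}\label{lem:normal}
Let $x$ be a vertex.
\begin{enumerate}[(i)]
\item If $N \unlhd G(x)$ moves a neighbour of $x$, then $N$ is transitive on $S(x,k)$ for all $k \ge 1$.
\item If $d(x,x')=2$, then $G_1(x) \nleq G_1(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Some $N$-orbit on $S(x,k)$ contains a pair of vertices at distance $2k$. As $G(x)$ is transitive on such pairs, every such pair lies in an $N$-orbit. By thickness, any two vertices of $S(x,k)$ are at distance $2k$ from a common third.

(ii) Otherwise the inclusion holds for all pairs of vertices of this type at distance $2$, so $G_1(x)$ fixes the whole tree. Then $G(x)$ is finite, although it is transitive on arbitrarily large spheres.
\end{proof}

\section{Preliminaries on finite groups}\label{sec:finite}

In this section $F \le \Sym(\Omega)$ is a finite $2$-transitive group whose point stabilizer $F(\omega)$ is insoluble. Let $O$ and $R$ be the soluble residual and the soluble radical of $F(\omega)$.

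\subsection{Insoluble point stabilizers}

Call $F$ \emph{affine} if it has a regular elementary abelian normal subgroup. Call $F$ \emph{projective}, with parameters $(n,q)$, if $n \ge 2$ and $\PSL_{n+1}(q) \le F \le \PGaL_{n+1}(q)$ in the action on the points of projective $n$-space. The next proposition is all that we take from the classification of finite $2$-transitive groups; compare \cite[\S3.2]{Reid}.

\begin{prop}\label{prop:finite}
Either $F$ is affine, or $F$ is projective, or $R = \triv$. In every case $R$ is intransitive on $\Omega \setminus \{\omega\}$, and a composition series of $F(\omega)$ has exactly one nonabelian factor.
\end{prop}

\begin{proof}
Suppose that $F$ is neither affine nor projective. By the list in \cite[\S7.4]{Cameron} or \cite[\S7.7]{DM}, the group $F(\omega)$ is almost simple, and its socle has index at most $2$. (The socle is $\Alt(d)$ with $d \ge 5$, $\Omega^{\pm}_{2d}(2)$ with $d \ge 3$, $\PSL_2(11)$, $\PSL_3(2)$, $\PSL_3(4)$, $\mathrm{PSU}_3(5)$, $\mathrm{M}_{11}$, $\mathrm{M}_{22}$, $\mathrm{M}_{23}$ or $\mathrm{McL}$.) All the assertions follow in this case. For projective $F$, they follow from the standard description recalled in Section~\ref{sec:projective}.

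If $F$ is affine, then $F(\omega)$ is a linear group that is transitive on nonzero vectors. Hering's theorem \cite[Appendix~1]{Liebeck} leaves two possibilities. In the first, $|\Omega| = 81$, $|R|=32$, and $F(\omega)/R$ is $\Alt(5)$ or $\Sym(5)$, so the assertions are clear. In the second, $F(\omega)$ has a quasisimple normal subgroup $N$ with soluble quotient. (Here $N$ is one of $\SL_a(q)$, $\mathrm{Sp}_{2a}(q)'$, $\mathrm{G}_2(q)'$, $\SL_2(5)$, $\SL_2(13)$ and $\Alt(7)$.) Then $[R,N] \le R \cap N \le Z(N)$, so $[R,N] = \triv$ by the three subgroups lemma. If $R$ were transitive it would be irreducible, and its centralizer would be abelian by Schur's lemma and Wedderburn's theorem. This is impossible, as the centralizer contains $N$.
\end{proof}

It follows that $F(\omega)/R$ is almost simple with socle $OR/R$. In particular, $OR/R$ has trivial centralizer in $F(\omega)/R$.

\begin{cor}\label{cor:radical}
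If $O \le L \le F(\omega)$ and $D \unlhd L$ with $L/D$ insoluble, then $D \le R$.
\end{cor}

\begin{proof}
The only nonabelian composition factor of $L$ occurs in $L/D$, so $D$ is soluble. Thus $DR/R$ and the simple group $OR/R$ normalize each other and intersect trivially. They therefore commute, and $DR/R$ is trivial.
\end{proof}

\subsection{Projective groups}\label{sec:projective}

Let $F$ be projective with parameters $(n,q)$, where $q = p^e$ with $p$ prime. The stabilizer of $\omega$ in $\PGaL_{n+1}(q)$ is $W \rtimes \GaL_n(q)$, where $W \cong \Fb^n_q$ is the group of elations with centre $\omega$. The subgroup $W$ is its own centralizer, and $F(\omega)$ contains $W \rtimes \SL_n(q)$. Hence $W$ is the unique minimal normal subgroup of $F(\omega)$.

There are
\[
m = (q^n-1)/(q-1)
\]
lines through $\omega$. On these, $F(\omega)$ induces a group between $\PSL_n(q)$ and $\PGaL_n(q)$, with soluble kernel $F \cap (W \rtimes \Fb^*_q)$. Since $F(\omega)$ is insoluble, $\PSL_n(q)$ is simple and this kernel is $R$. The groups $W$ and $R$ have the same $m$ orbits on $\Omega \setminus \{\omega\}$, namely the lines through $\omega$ with $\omega$ removed. Finally, a two-point stabilizer in $\PGaL_{n+1}(q)$ has order
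\begin{equation}\label{eq:order}
c(n,q) = e\,(q-1)\,q^{2n-2}\,|\GL_{n-1}(q)|.
\end{equation}

\begin{lem}\label{lem:square}
The integer $m^2$ does not divide $c(n,q)$, and so does not divide $|F(\omega,\omega')|$.
\end{lem}

\begin{proof}
If $n=2$, then $m = q+1$ and $c(n,q) = eq^2(q-1)^2$. As $\gcd(q+1,q(q-1)) \le 2$, divisibility would give $(q+1)^2 \le 4e$, which is false.

If $n \ge 3$ and $q^n \ne 64$, Zsigmondy's theorem \cite{Zsigmondy} provides a prime $r$ modulo which $p$ has multiplicative order $en$. Then $r>e$, and $r$ divides $q^n-1$ but no $q^i-1$ with $0<i<n$. So $r$ divides $m$ and does not divide $c(n,q)$.

In the remaining cases, $(n,q)$ is $(3,4)$ or $(6,2)$, and $49$ divides $m^2$ but not $c(n,q)$.
\end{proof}

\section{Rigid stabilizers and end local actions}

We return to $G \in \mc{H}_{F_0,F_1}$. When $F_t$ is projective, we write $n_t,q_t,m_t,W_t$ for the data of Section~\ref{sec:projective}.

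\subsection{From half-trees to paths}\label{sec:subtree}

If the images of two normal subgroups under a homomorphism both contain a given perfect group, then so does the image of their intersection. This observation is the basis of \cite[Lemma~3.2]{Reid}. We apply it to arbitrary finite subtrees.

\begin{prop}\label{prop:subtree}
Let $x$ be a vertex of type $t$, and let $Y$ be a finite subtree that contains the neighbour $\omega$ of $x$ but does not contain $x$. If $\Delta^{d(x,y)}_t \ge O_t$ for every vertex $y$ of $Y$, then $G_1(Y)^x \ge O_t$.
\end{prop}

\begin{proof}
We use induction on $|Y|$. If $Y = \{\omega\}$, then $G_1(Y)^x = \Delta^1_t$. Otherwise choose a leaf $y \neq \omega$ of $Y$ and put $M = G_1(Y \setminus \{y\})$. If $Y$ has a leaf $y' \notin \{\omega,y\}$, put $N = G_1(Y \setminus \{y'\})$. If it has none, then $Y$ is the path from $\omega$ to $y$, and we put $N = G(x) \cap G_1(y)$.

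In both cases $M$ and $N$ are normal subgroups of the pointwise stabilizer of $Y \cup \{x\}$, and $M \cap N = G_1(Y)$. Each of $M^x$ and $N^x$ contains $O_t$, by induction or by hypothesis. Therefore
\[
G_1(Y)^x \ge [M,N]^x \ge [O_t,O_t] = O_t. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:subtree}
If $\Delta^k_t \ge O_t$ for all $k \ge 1$, then $\Theta_t \ge O_t$.
\end{cor}

\begin{proof}
Let $Y$ increase to the half-tree with root $\omega$. The groups $G_1(Y)$ then decrease to the rigid stabilizer of the half-tree with root $x$, and the result follows by compactness.
\end{proof}

\subsection{From paths to edges}

We first make one observation for each of the three cases of Proposition~\ref{prop:finite}. Part (i) reflects the absence of affine groups from the classification in \cite{ReidBlock}. The centralizer argument in (iii) is adapted from \cite[Lemma~4.4(a)]{Reid}; see also \cite[Lemma~2.7]{Radu}.

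\begin{lem}\label{lem:cases}
Suppose that $F_t(\omega)$ is insoluble.
\begin{enumerate}[(i)]
\item If $F_t$ is affine, then $\Delta^k_{t+k}$ is transitive for all $k \ge 1$.
\item If $F_t$ is projective, then $\Delta^2_t \nleq R_t$.
\item If $R_t = \triv$ and $\Delta^1_t \ge O_t$, then $\Delta^2_t \neq \triv$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x$ have type $t$, let $d(x,y)=k$, and let $N \unlhd G(x)$ be the preimage of the regular normal subgroup of $F_t$. By Lemma~\ref{lem:normal}(i), $N$ is transitive on $S(x,k+1)$, so $N(y)$ is transitive on $S_x(y,1)$. Also $N(y)$ fixes a neighbour of $x$, so $N(y) \le G_1(x)$ by regularity.

(ii) Suppose that $\Delta^2_t \le R_t$. Then each orbit of $\Delta^2_t$ lies in a line through $\omega$. The group $\Lambda^2_t$ normalizes $\Delta^2_t$ and is transitive on these lines, so $m_t$ divides $\delta^2_t$. By Lemma~\ref{lem:count}(ii), $m_t$ divides $|F_t(\omega):\Lambda^3_t|$. Now Lemma~\ref{lem:count}(iii) contradicts Lemma~\ref{lem:square}.

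(iii) Suppose that $\Delta^2_t = \triv$, and let $z$ have type $1-t$. For distinct neighbours $x,x'$ of $z$ we have
\begin{equation}\label{eq:trivial}
G_1(x) \cap G(x') \le G_1(x').
\end{equation}
By Lemma~\ref{lem:normal}(ii), $G_1(x)$ must move $x'$. So the normal subgroup $N = \langle G_1(x) : x \in S(z,1) \rangle$ of $G(z)$ is transitive on $S(z,2)$, by Lemma~\ref{lem:normal}(i).

On the other hand $[G_1(x),G_1(z)] \le G_1(x) \cap G_1(z)$, and this intersection acts trivially on $S(z,2)$ by \eqref{eq:trivial}. Hence the actions of $N$ and $G_1(z)$ on $S(z,2)$ commute. Thus $N(x)^x$ is a transitive subgroup of $F_t(\omega)$ that centralizes $G_1(z)^x = \Delta^1_t \ge O_t$. But $O_t$ has trivial centralizer in $F_t(\omega)$, because $R_t = \triv$.
\end{proof}

\begin{prop}\label{prop:edge}
Suppose that $\Delta^k_t \ngeq O_t$ for some $k$ and $t$. Then for both types $i$, the group $F_i$ is projective with insoluble point stabilizer, and $W_i \le \Delta^1_i \le R_i$.
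\end{prop}

\begin{proof}
Choose such a pair $(k,t)$ with $k$ least, and put $s = t+k$. By \eqref{eq:chain} and minimality, $\Lambda^k_i \ge O_i$ for both types $i$. The image of $O_t$ in $\Lambda^k_t/\Delta^k_t$ is nontrivial and perfect, so this quotient is insoluble. By Lemma~\ref{lem:count}(i), so is $\Lambda^k_s/\Delta^k_s$. Hence $F_t(\omega)$ and $F_s(\omega)$ are insoluble, and Corollary~\ref{cor:radical} gives
\begin{equation}\label{eq:soluble}
\Delta^k_t \le R_t \quad \text{and} \quad \Delta^k_s \le R_s.
\end{equation}
These groups are intransitive by Proposition~\ref{prop:finite}. By Lemma~\ref{lem:cases}(i), neither $F_s$ nor $F_t$ is affine.

\medskip
\emph{Claim 1: $k \le 2$.}

Suppose that $k \ge 3$. Take a path $(x,x_1,\dots,x_{k-1},y)$ with $x$ of type $t$. By thickness, $x_1$ has a neighbour $x' \notin \{x,x_2\}$. Put
\[
H = G_1(\{x',x_1,\dots,x_{k-1}\}) \le G(x,y).
\]
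All of $x',x_1,\dots,x_{k-1}$ are at distance less than $k$ from $x$, so $H^x \ge O_t$ by Proposition~\ref{prop:subtree}. Let $K = H \cap G_1(y)$. Since $H \le G_1(x')$ and $d(x',y)=k$, the group $H/K \cong H^y$ embeds in $\Delta^k_s$. Also $K^x \le \Delta^k_t$. By \eqref{eq:soluble}, both $K^x$ and $H^x/K^x$ are soluble, which contradicts $H^x \ge O_t \ne \triv$.

\medskip
\emph{Claim 2: $k=1$.}

If $k=2$, then $\Delta^1_t \ge O_t$ and $\Delta^2_t \le R_t$. Since $F_t$ is projective or $R_t = \triv$, this contradicts part (ii) or part (iii) of Lemma~\ref{lem:cases}. So $k=1$, and $\{s,t\} = \{0,1\}$.

\medskip
\emph{Claim 3: $\Delta^1_0$ and $\Delta^1_1$ are nontrivial.}

Suppose that $\Delta^1_i = \triv$, and put $j=1-i$. Take a path $(x,z,x')$ with $z$ of type $i$. Then $G_1(x') \le G_1(z)$, and passing to the actions at $x$ gives $\Delta^2_j \le \Delta^1_j \le R_j$. By Lemma~\ref{lem:cases}(ii), $F_j$ is not projective. So $R_j = \triv$, and hence $\Delta^1_j = \triv$. Now $G_1(x') \le G_1(z) \le G_1(x)$, contrary to Lemma~\ref{lem:normal}(ii).

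\medskip
For both $i$ we now have $\triv \neq \Delta^1_i \le R_i$. As $F_i$ is not affine, it is projective. The nontrivial normal subgroup $\Delta^1_i$ of $F_i(\omega)$ contains the unique minimal normal subgroup $W_i$.
\end{proof}

\subsection{The exceptional local actions}\label{sec:exception}

As in \cite[Lemma~4.10]{Reid}, the exception arises from the isomorphism $\PSL_2(4) \cong \PSL_2(5)$. Apart from this one, the only isomorphism between simple groups $\PSL_n(q)$ with different parameters is $\PSL_2(7) \cong \PSL_3(2)$; see \cite{Artin} and \cite[\S2.9]{KL}.

\begin{prop}\label{prop:exception}
If the conclusion of Proposition~\ref{prop:edge} holds, then so does Theorem~\ref{thm:main}(ii).
\end{prop}

\begin{proof}
We have $\Theta_i \le \Delta^1_i \le R_i$. Since also $W_i \le \Delta^1_i$, we have $\delta^1_i = m_i$. Lemma~\ref{lem:count} now gives $F_0(\omega)/\Delta^1_0 \cong F_1(\omega)/\Delta^1_1$, and
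\begin{equation}\label{eq:index}
|F_i(\omega):\Lambda^2_i| = m_{1-i}, \qquad m_{1-i}^2 \text{ divides } |F_i(\omega,\omega')|.
\end{equation}
Factoring out soluble radicals in the isomorphism, we obtain $F_0(\omega)/R_0 \cong F_1(\omega)/R_1$.

\medskip
\emph{Claim 1: Up to exchanging the types, $F_0 = \PGaL_3(5)$ and $F_1 = \PGaL_3(4)$.}

Taking socles gives $\PSL_{n_0}(q_0) \cong \PSL_{n_1}(q_1)$. The two pairs of parameters differ, by \eqref{eq:index} and Lemma~\ref{lem:square}. They are not $(2,7)$ and $(3,2)$, since $8^2$ does not divide $c(3,2) = 96$. So we may take $(n_0,q_0) = (2,5)$ and $(n_1,q_1) = (2,4)$, with $m_0 = 6$ and $m_1=5$.

As $\PSL_3(5) = \PGaL_3(5)$, the group $F_0$ is as claimed, and $F_1(\omega)/R_1 \cong \PGL_2(5) \cong \Sym(5)$. Let $a = |F_1:\PSL_3(4)|$, a divisor of $6$. Since $|\PGL_2(4)| = 60$, we have $F_1 \nleq \PGL_3(4)$, so $a$ is even. By \eqref{eq:index}, $36$ divides $|F_1(\omega,\omega')| = 48a$, so $3$ divides $a$. Thus $a=6$, proving the claim.

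\medskip
\emph{Claim 2: $\Lambda^2_i = W_i \rtimes A(q_i)$ for both $i$.}

We first show that $R_i \le \Lambda^2_i$. Take a path $(x,y,z)$ with $x$ of type $i$. Let $P$ be the preimage in $G(x,y)$ of the soluble radical of $G(x,y)/G_1(x)G_1(y)$. Since $\Delta^1_0$ and $\Delta^1_1$ are soluble, $P^x = R_i$ and $P^y = R_{1-i}$. So $P$ and its subgroup $G_1(x)$ have the same orbits on $S_x(y,1)$. Hence $P = G_1(x)P(z)$, and $R_i = P(z)^x \le \Lambda^2_i$.

It follows that $\Lambda^2_i = W_i \rtimes A_i$, where $A_i$ is the preimage in $\GaL_2(q_i)$ of a subgroup of index $m_{1-i}$ in $\PGaL_2(q_i) \cong \Sym(5)$. The subgroups of index $6$ in $\Sym(5)$ are the normalizers of the Sylow $5$-subgroups, so they are conjugate. The subgroup $\GaL_1(16)$ of $\GaL_2(4)$ has index $6$ and contains the scalars, so $A_1$ is conjugate to it.

The subgroups of index $5$ in $\Sym(5)$ are copies of $\Sym(4)$. So $|A_0| = 96$, and $A_0 \cap \SL_2(5)$ is the double cover $\SL_2(3)$ of $\Alt(4)$. A nontrivial element of $\SL_2(5)$ that fixes a nonzero vector has order $5$. Therefore $\SL_2(3)$ is regular on the $24$ nonzero vectors of $\Fb^2_5$, and the stabilizer in $A_0$ of such a vector is a complement to $\SL_2(3)$. The determinant maps this complement isomorphically onto $\Fb^*_5$, so $A_0 = \SL_2(3) \rtimes C_4$.

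\medskip
\emph{Claim 3: $\Lambda^k_i = \Lambda^2_i$ for all $k \ge 2$ and both $i$.}

Consider the subgroups $E_0 = W_0 \rtimes \SL_2(3)$ of $\Lambda^2_0$ and $E_1 = W_1 \rtimes C_5$ of $\Lambda^2_1$. Each $E_i$ contains $W_i$ and is transitive on the lines through $\omega$, so it is transitive on $\Omega_i \setminus \{\omega\}$. The group $E_0$ is generated by elements of odd order. The group $E_1$ is a Frobenius group of order $80$, so it is generated by elements of order $5$.

Assume that the claim holds for a given $k \ge 2$ and both types. Fix $i$, and put $\delta = \delta^k_i$ and $j = i+k$. By Lemma~\ref{lem:count}(ii), $|F_j(\omega):\Lambda^{k+1}_j| = m_{1-j}\delta$. By Lemma~\ref{lem:count}(iii), either $(5\delta)^2$ divides $c(2,5) = 400$, or $(6\delta)^2$ divides $c(2,4) = 288$. In both cases $\delta$ divides $4$.

The subgroup $E_i$ of $\Lambda^k_i$ permutes the $\delta$ orbits of $\Delta^k_i$ transitively. If $i=1$, its generators of order $5$ preserve each orbit, so $\delta=1$. If $i=0$, then $\delta$ also divides $|\Omega_0|-1 = 30$, so $\delta \le 2$. Its generators of odd order then preserve each orbit, and again $\delta=1$. Thus $\Lambda^{k+1}_j = \Lambda^k_j$ for both $j$, and the claim follows by induction.

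\medskip
By Claims 2 and 3, $\Lambda_i = W_i \rtimes A(q_i)$, which completes the proof.
\end{proof}

\subsection{The main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (ii), $\Theta_t$ is soluble and $O_t$ is not, so (i) fails. Conversely, if (i) fails, then $\Delta^k_t \ngeq O_t$ for some $k$ and $t$ by Corollary~\ref{cor:subtree}. Propositions~\ref{prop:edge} and~\ref{prop:exception} then give (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Under either of the first two hypotheses, $\Delta^1_0$ and $\Delta^1_1$ are soluble; for the second hypothesis this follows from Corollary~\ref{cor:subtree} and Proposition~\ref{prop:edge}. For $n \ge 1$, the pointwise stabilizer of the ball of radius $n$ about a vertex $x$ acts on $S(x,n+1)$ as a subgroup of a direct power of $\Delta^1_0$ or $\Delta^1_1$. So the open subgroup $G_1(x)$ is prosoluble.

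Otherwise Theorem~\ref{thm:main} gives $\Theta_t \ge O_t \neq \triv$ for some $t$. The rigid stabilizer of a half-tree with root of type $t$ is then a compact group with the insoluble finite continuous quotient $\Theta_t$. Such a rigid stabilizer can be found inside every open subgroup of $G$, and inside the rigid stabilizer of every half-tree. Both assertions follow.
\end{proof}

\end{document}
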